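\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.4cm,vmargin=3.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\supp}{\operatorname{supp}}

\title{Flexibility of closed 3-forms in five dimensions\\ and obstructions to the embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
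\maketitle

This paper is about the global form of an embedding problem introduced by Donaldson and Lehmann \cite{DL1}. Let $M$ be a closed, connected, oriented $5$-manifold with a closed $3$-form $\psi$, and let $Z$ be a complex threefold with a holomorphic volume form $\Psi+i\hat\Psi$, the principal case being $\bC^3$. One asks for an embedding $F:M\to Z$ with $F^*\Psi=\psi$. The natural data are the \emph{strongly pseudoconvex} forms. These can be written as $\psi=\theta\wedge\alpha$, where $\theta$ is a positive contact form and $\alpha$ is a $2$-form on $H=\ker\theta$ which has the same square as $\omega=d\theta|_H$. Any map $F$ with $F^*\Psi=\psi$, into any $Z$, has $F^*\hat\Psi=\theta\wedge\beta$ for a $2$-form $\beta$ on $H$ with
\begin{equation}\tag{$*$}\label{CY}
d(\theta\wedge\beta)=0,\qquad \alpha\wedge\beta=0,\qquad \beta^2=\omega^2 .
\end{equation}
A solution of \eqref{CY} is what \cite{DL1} calls a \emph{contact hyperk\"ahler} structure. We say that $\psi$ is \emph{realisable} if a solution exists. This is the weakest sense in which the embedding problem can be solved.

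Two classical theories serve as guides in \cite{DL1}. One is that of the Weyl and Minkowski problems for convex surfaces; the second of these is a dimensional reduction of the problem above. The other is the Calabi--Yau theorem for K3 surfaces, of which \eqref{CY} is the contact version. In both, positivity of the data and the evident cohomological conditions give global existence and uniqueness. The theorems of \cite{DL1} and its sequel \cite{DL2} concern small deformations of a known solution, and they leave three global questions. Which manifolds carry strongly pseudoconvex forms? Is such a form realisable, at least on $S^5$? Is the embedding unique? We answer the first question completely. We show that the answer to the second is negative, even for deformations of the round form on $S^5$. We answer the third positively for convex hypersurfaces.

Section \ref{sec-background} recalls the relevant algebra. In Section \ref{sec-h} we show that closed strongly pseudoconvex forms on a given contact manifold satisfy an $h$-principle. This does not come from the ampleness criterion of convex integration \cite{Gromov}, which underlies the known $h$-principles for closed stable forms \cite{Mayther}. A closed oscillation in a single direction along $H$ changes $\alpha^2$ affinely, so the relevant slices are half-spaces. We use oscillations which are periodic on the Heisenberg group instead, built from the exponential of a theta function.

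\begin{thm}\label{thm-h}
Let $a\in H^3(M;\bR)$.
\begin{itemize}
\item A co-oriented contact structure $H$ is induced by a closed strongly pseudoconvex $3$-form in the class $a$ if and only if $c_1(H)=0$ in $H^2(M;\bZ)$. The space of these forms is then weakly homotopy equivalent to the space of trivialisations of $\Lambda^2_{\bC}H$, that is, to $S^1\times H^1(M;\bZ)$.
\item For each $\epsilon>0$, every component of this space contains a form $\theta\wedge\alpha$ for which there is a $\beta$ with $d(\theta\wedge\beta)=0$, $|\alpha\wedge\beta|\le\epsilon\,\omega^2$ and $|\beta^2-\omega^2|\le\epsilon\,\omega^2$.
\item The class $a$ contains a strongly pseudoconvex form if and only if $M$ is spin.
\end{itemize}
\end{thm}

Together with Gray's stability theorem, this reduces the classification of strongly pseudoconvex forms up to deformation to that of contact structures. For example, a form on $S^5$ can be deformed to the round one exactly when its contact structure is isotopic to the standard one.

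Exact solutions of \eqref{CY} are much more rigid than the approximate ones in Theorem \ref{thm-h}. In Section \ref{sec-rigid} we prove that they inherit the symmetries of $\psi$. In Section \ref{sec-non} we use this, and Theorem \ref{thm-h}, to show that the analogues of the existence theorems for the Weyl and Calabi--Yau problems are false.

\begin{thm}\label{thm-non}\leavevmode
\begin{itemize}
\item If $M$ is spin then, in every class $a$, the space of closed strongly pseudoconvex $3$-forms has a connected component containing no realisable form. On the torus $T^5$ no form is realisable.
\item There is a closed strongly pseudoconvex $3$-form on $S^5$, joined to the round form by a path of such forms, which is not realisable. In particular it is not induced by any map to $\bC^3$ or to any other Calabi--Yau threefold.
\end{itemize}
\end{thm}

The form in the second item is explicit. It is given by \eqref{psiP} on a convex hypersurface in $\bC^3$. The first item, combined with the approximate solutions, contrasts with dimension four. There Donaldson conjectured that every positive triple of closed $2$-forms can be deformed to a hyperk\"ahler triple \cite{Don}, and a proof has recently been announced \cite{OAI}. The contact version fails for triples which are as close as we like, in $C^0$, to being orthonormal.

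The uniqueness half of the Weyl problem does carry over. We call a hypersurface \emph{star-shaped} if it is transverse to the radial vector field based at some point. Every smooth convex hypersurface has this property.

\begin{thm}\label{thm-unique}
Let $F_0,F_1:M\to\bC^3$ be embeddings with star-shaped images which induce the same strongly pseudoconvex form $\psi$. Then $F_1=\Phi\circ F_0$, where $\Phi$ is a holomorphic or anti-holomorphic diffeomorphism between the enclosed domains with $\Phi^*\Psi=\Psi$.
\end{thm}

We do not characterise the realisable forms. Our examples in the component of the round form have $\SO(3)$ symmetry, and we do not know whether the non-realisable forms in that component contain an open set. Nor do we know whether Theorem \ref{thm-unique} holds for all strongly pseudoconvex spheres.

\section{Closed 3-forms on a contact 5-manifold}\label{sec-background}

\subsection{The Rumin operator}

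Fix a contact structure $H=\ker\theta$, co-oriented so that $\theta\wedge(d\theta)^2>0$. For $2$-forms on $H$ write $\alpha.\alpha'=\alpha\wedge\alpha'/\omega^2$. Following Rumin \cite{Rumin}, let
\[
\cJ=\{\phi\in\Lambda^3T^*M:\ \theta\wedge\phi=0,\ d\theta\wedge\phi=0\}=\{\theta\wedge\alpha:\ \alpha.\omega=0\}.
\]
This bundle has rank $5$, and the wedge product gives it a conformal structure of signature $(2,3)$. Let $\cJ^+$ be the open cone where $\alpha.\alpha>0$. Neither $\cJ$ nor $\cJ^+$ depends on the choice of $\theta$. A closed form with $\theta\wedge\phi=0$ is automatically a section of $\cJ$. Thus \emph{the closed strongly pseudoconvex forms inducing $H$ are the closed sections of $\cJ^+$}. The normalisation $\alpha^2=\omega^2$ is achieved by rescaling $\theta$.

The map $L=\omega\wedge\cdot:\Lambda^1H^*\to\Lambda^3H^*$ is an isomorphism. So for any $3$-form $\phi$ there is a unique $2$-form $\theta\wedge\xi$, depending algebraically on $\phi$, such that
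\[
\cR\phi:=\phi+d(\theta\wedge\xi)
\]
satisfies $\theta\wedge\cR\phi=0$. If $\phi$ is closed then $\cR\phi$ is a closed section of $\cJ$ in the same class, with no larger support. The \emph{Rumin operator} on $2$-forms is $D\kappa=\cR(d\kappa)$. It is local, depends only on $H$, and takes values in the exact sections of $\cJ$. It kills multiples of $\theta$, and $D\kappa=d\kappa$ whenever $d\kappa$ is a section of $\cJ$.

\subsection{Complex volume forms and fillings}

\begin{definition}
A \emph{complex volume form} is a section $\Omega=\theta\wedge\chi$ of $\cJ_\bC=\cJ\otimes\bC$, where $\chi$ is nowhere zero and has type $(2,0)$ for some complex structure on $H$ compatible with $\omega$. We do not assume that $\Omega$ is closed.
\end{definition}

Let $\theta\wedge\alpha\in\cJ^+$. The orthogonal complement of $\omega$ and $\alpha$ in $\Lambda^2H^*$ has signature $(1,3)$. The forms $\beta$ for which $\theta\wedge(\alpha+i\beta)$ is a complex volume form make up one sheet of the hyperboloid $\beta.\beta=\alpha.\alpha$ in this complement. The sheet is contractible, so every family of sections of $\cJ^+$ is the real part of a family of complex volume forms. Changing the sign of $\beta$ if necessary, we see that $\psi$ is realisable if and only if it is the real part of a closed complex volume form.

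A complex volume form $\Omega$ determines a Hermitian norm on $\cJ_\bC$ with $|\Omega|=1$. There is an absolute constant $\epsilon_0>0$ such that
\begin{equation}\label{eps0}
|\sigma|\le\epsilon_0,\quad c\in\bC^*\quad\Longrightarrow\quad \Re\big(c\,(\Omega+\sigma)\big)\in\cJ^+ .
\end{equation}
For a fixed compatible complex structure, $\cJ^+$ retracts fibrewise onto the real parts of the non-zero elements of $\theta\wedge\Lambda^{2,0}H^*$. So the space $\Gamma(\cJ^+)$ of sections is homotopy equivalent to the space of trivialisations of $\Lambda^2_\bC H$.

If $\Omega$ is closed then its kernel $H^{0,1}\subset TM\otimes\bC$ is involutive and defines a strongly pseudoconvex CR structure. We need the following standard fact.

\begin{proposition}\label{filling}
A closed strongly pseudoconvex CR $5$-manifold $M$ is the boundary of a compact complex manifold $Z$ with a K\"ahler form which is smooth up to the boundary and equals $i\partial\bar\partial\rho$ near $M$, for a defining function $\rho$. In particular $(M,H)$ is strongly symplectically fillable.
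\end{proposition}

Indeed, by Boutet de Monvel \cite{BdM} and Harvey--Lawson \cite{HL} (see also \cite{Ohsawa}), $M$ is the smooth boundary of a normal Stein space with finitely many singular points. Let $Z$ be a resolution by blow-ups and let $\rho$ be the pull-back of a strictly plurisubharmonic defining function. The K\"ahler form is $i\partial\bar\partial\rho$ plus a small multiple of the curvature of a relatively ample line bundle, with a metric which is flat outside a neighbourhood of the exceptional set.

\section{The $h$-principle}\label{sec-h}

The plan is to multiply a complex volume form by the exponential of a rapidly oscillating CR function. This changes neither its type nor its local average, but makes it very large on an open set. A correction with any prescribed average can then be hidden on that set.

\subsection{A periodic model}

Let $\bH=\bC^2\times\bR$ be the Heisenberg group, with $\omega_0=\sum dx_j\wedge dy_j$ and product
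\[
(z,t)(z',t')=\big(z+z',\ t+t'-\tfrac12\omega_0(z,z')\big).
\]
The contact form $\theta_0=dt+\frac12\sum(x_jdy_j-y_jdx_j)$ is left-invariant. Let $V$ be the $5$-dimensional space of left-invariant sections of $\cJ_\bC$. Its elements are closed, and it contains $\Omega_0=\theta_0\wedge dz_1\wedge dz_2$. The quotient $N=\Gamma\backslash\bH$ by the lattice $\Gamma=\bZ[i]^2\times\frac12\bZ$ is a circle bundle over the abelian surface $A=\bC^2/\bZ[i]^2$. On both $\bH$ and $N$ we identify sections of $\cJ_\bC$ with $V$-valued functions. A section over $N$ then has a \emph{mean} in $V$.

The Gysin sequence gives $H^2(N)=H^2(A)/[\omega_0]$, so $H^2(N)$ is spanned by constant forms. By Poincar\'e duality, $V\to H^3(N;\bC)$ is an isomorphism and every closed section of $\cJ_\bC$ is cohomologous to its mean.

\begin{lemma}\label{model}
There are a smooth function $s:N\to\bC$, a constant $c_0>0$ and a linear map $\Phi$ from $V$ to sections of $\cJ_\bC$ over $N$ with the following properties.
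\begin{enumerate}
\item For every $\lambda\in\bR$ the form $e^{\lambda s}\Omega_0$ is closed and has mean $\Omega_0$.
\item For every $v\in V$ the form $\Phi(v)$ is closed and has mean $v$, and $\Re s\ge c_0$ on its support.
\end{enumerate}
\end{lemma}

\begin{proof}
The CR functions on $N$ with $\partial_ts=4\pi i m s$ are the holomorphic sections of the $m$-th power of an ample line bundle on $A$ with Chern class $2[\omega_0]$. For $m=3$ this power is very ample, by Lefschetz's theorem. By Bertini's theorem we can choose $s$ so that its divisor $S\subset A$ is smooth. The curve $S$ is connected because it is ample.

Since $s$ is CR we have $ds\wedge\Omega_0=0$. Every positive power of $s$ has mean zero on the circle fibres. This proves (1).

Let $U=\{\Re s>0\}\subset N$. This is a bundle of intervals over a finite cover of $A\setminus S$, so $H^2(A\setminus S)\to H^2(U)$ is injective. The kernel of $H^2(A)\to H^2(A\setminus S)$ is spanned by the class of $S$, which is a multiple of $[\omega_0]$. Hence $H^2(N)\to H^2(U)$ is injective and, dually, $H^3_c(U)\to H^3(N)$ is surjective. So the class of each element $v$ of a basis of $V$ is represented by a closed form $\phi_v$ with compact support in $U$. Set $\Phi(v)=\cR\phi_v$ and extend linearly. Let $c_0$ be the minimum of $\Re s$ on the union of the supports.
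\end{proof}

The next lemma transplants periodic forms to small scales. Let $B$ be a compact manifold of parameters, possibly with boundary, and let $\Delta_k(z,t)=(kz,k^2t)$.

\begin{lemma}\label{oscillate}
Let $W(p,b,y)$ be a smooth $V$-valued function on $\bH\times B\times N$ which vanishes for $(p,b)$ outside a compact set $K$. Suppose that each $W(p,b,\cdot)$ is a closed form on $N$ with mean zero. Then there are smooth families of $2$-forms $\kappa_k$ on $\bH$, parametrised by $B$ and supported in $K$, such that
\[
(D\kappa_k)(p,b)=W(p,b,\Delta_kp)+O(k^{-1})
\]
uniformly as $k\to\infty$.
\end{lemma}

\begin{proof}
Each $W(p,b,\cdot)$ is exact. Hodge theory on $N$ gives a primitive $\kappa(p,b,\cdot)$ depending linearly on $W(p,b,\cdot)$, so $\kappa$ is smooth and vanishes for $(p,b)\notin K$. We have $D_y\kappa=W$. Discard the part of $\kappa$ which is a multiple of $\theta_0$, and regard $\kappa$ as a function with values in the constant $2$-forms on $\bC^2$. On such functions
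\[
D\kappa=\theta_0\wedge\big(\partial_t\kappa+d_HL^{-1}d_H\kappa\big),
\]
where $d_H$ is the exterior derivative along $H$. Let $Y_1,\dots,Y_4$ be a left-invariant frame of $H$. Since $\partial_t$ is a combination of their commutators, $D=\sum A_{ij}Y_iY_j$ for constant matrices $A_{ij}$. Also $Y_i(f\circ\Delta_k)=k\,(Y_if)\circ\Delta_k$. So we can take the $2$-form with coefficients $\kappa_k(p,b)=k^{-2}\kappa(p,b,\Delta_kp)$. The terms of $D\kappa_k$ in which both derivatives fall on the last argument give $W$, and the others are $O(k^{-1})$.
\end{proof}

\subsection{Absorbing an error}

We return to the contact manifold $(M,H)$. In this subsection all forms depend smoothly on $b\in B$, and supports are subsets of $M\times B$.

\begin{proposition}\label{absorb}
Let $\Omega$ be a complex volume form and $E$ any section of $\cJ_\bC$. Let $O$ be an open neighbourhood of $\supp E$ and let $\epsilon>0$. Then there are a complex $2$-form $\kappa$ and a smooth complex function $G$, both supported in $O$, such that
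\[
\big|e^{-G}(\Omega-E+D\kappa)-\Omega\big|\le\epsilon
\]
everywhere, in the norm defined by $\Omega$.
\end{proposition}

\begin{proof}
Let $\delta>0$, to be fixed at the end. The group $\mathrm{Sp}(4,\bR)$ and the dilations act on $\bH$ by contactomorphisms fixing the origin. Together they act transitively on the complex volume forms at the origin. So every point of $M\times B$ has a neighbourhood, lying over a Darboux chart, on which $|\Omega-\Omega_0|\le\delta$ and the norms defined by $\Omega$ and $\Omega_0$ agree to within a factor $2$.

Cover $\supp E$ by finitely many open sets $U_1,\dots,U_n\subset O$ of this kind. Refining the cover, we can arrange that no point lies in more than $m=\dim(M\times B)+1$ of them. Write $E=\sum E_j$ with $E_j$ compactly supported in $U_j$.

Put $\Theta_0=\Omega$ and $G_0=0$. We construct inductively forms $\Theta_j=\Theta_{j-1}-E_j+D\kappa_j$ and functions $G_j$, with $\kappa_j$ and $G_j-G_{j-1}$ compactly supported in $U_j$. We claim that this can be done so that the functions $\epsilon_j=|e^{-G_j}\Theta_j-\Omega|$ satisfy
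\begin{equation}\label{recursion}
\epsilon_j\le C(\epsilon_{j-1}+\delta)\quad\text{on }U_j,
\end{equation}
for an absolute constant $C\ge1$. Outside $U_j$ we have $\epsilon_j=\epsilon_{j-1}$. At any one point the recursion is used at most $m$ times, so $\epsilon_n\le mC^m\delta$. The proposition then follows, with $\kappa=\sum\kappa_j$ and $G=G_n$, by taking $\delta=\epsilon/(mC^m)$.

To prove the claim, work in the Darboux chart for $U_j$. Put $g=e^{G_{j-1}}$ and write
\[
\Theta_{j-1}=g\,(\Omega_0+\sigma),\qquad |\sigma|\le\epsilon_{j-1}+\delta .
\]
Choose cut-off functions $\rho_1,\rho_2:U_j\to[0,1]$ with compact support, such that $\rho_2=1$ on $\supp E_j$ and $\rho_1=1$ on $\supp\rho_2$. For $\lambda>0$ define a $V$-valued function on $U_j\times N$ by
\[
\widetilde\Theta=g\,e^{\lambda\rho_2s(y)}\Omega_0+g\,(1-\rho_1)\sigma+\Phi\big(g\rho_1\sigma-E_j\big)(y).
\]
Here $g,\sigma,\rho_1,\rho_2$ and $E_j$ are evaluated at $(p,b)\in U_j$. By Lemma \ref{model}, $\widetilde\Theta$ is closed as a form in $y$ and has mean $\Theta_{j-1}-E_j$. Outside $\supp\rho_1$ it equals $\Theta_{j-1}$. We have
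\[
g^{-1}e^{-\lambda\rho_2s}\,\widetilde\Theta-\Omega_0
=e^{-\lambda\rho_2s}(1-\rho_1)\sigma+e^{-\lambda\rho_2s}\rho_1\Phi(\sigma)-e^{-\lambda\rho_2s}\Phi(E_j/g).
\]
Let $C_0$ be an absolute constant with $|\Phi(v)|\le C_0|v|$, and consider the three terms on the right.
\begin{itemize}
\item Where the first is non-zero we have $\rho_2=0$. So it is bounded by $|\sigma|$.
\item Where the second is non-zero we have $\Re s>0$. So it is bounded by $C_0|\sigma|$, whatever the value of $\lambda$.
\item Where the third is non-zero we have $\rho_2=1$ and $\Re s\ge c_0$. So it is bounded by $C_0e^{-\lambda c_0}\sup|E_j/g|$.
\end{itemize}
Fix $\lambda$ so large that the last bound is at most $\delta$. Now apply Lemma \ref{oscillate} to $W=\widetilde\Theta-(\Theta_{j-1}-E_j)$. For each $k$ this gives a form $\kappa_j$ with
\[
\Theta_j(p,b)=\widetilde\Theta(p,b,\Delta_kp)+O(k^{-1}).
\]
Set $G_j=G_{j-1}+\lambda\rho_2\,s(\Delta_kp)$. This function is bounded independently of $k$, so for large $k$ the last error contributes at most $\delta$ to $\epsilon_j$. Thus $\epsilon_j\le(1+C_0)(\epsilon_{j-1}+\delta)+3\delta$, which is \eqref{recursion}.
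\end{proof}

\subsection{Proof of Theorem \ref{thm-h}}

Let $\mathcal P\subset\Gamma(\cJ^+)$ be the set of closed sections in the class $a$. For the first item it suffices to show that this inclusion is a weak homotopy equivalence. Both spaces are open subsets of affine Fr\'echet spaces, so we may work with smooth families.

Let $B$ be a closed ball of any dimension, including zero. Let $\psi_b$ be a family in $\Gamma(\cJ^+)$ which lies in $\mathcal P$ for $b$ in a neighbourhood of $\partial B$. Choose a closed section $\phi$ of $\cJ$ in the class $a$. Choose also a function $\rho(b)$ which is supported in that neighbourhood and equal to $1$ near $\partial B$. Then $\phi_b=\rho\psi_b+(1-\rho)\phi$ is closed and lies in the class $a$ for every $b$. Take complex volume forms $\Omega_b$ with real parts $\psi_b$, and apply Proposition \ref{absorb} with
\[
E=\psi_b-\phi_b,\qquad O=M\times(B\setminus\partial B),\qquad \epsilon=\epsilon_0 .
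\]
We obtain $\Omega-E+D\kappa=e^G(\Omega+\sigma)$, where $|\sigma|\le\epsilon_0$ and both $G$ and $\sigma$ vanish near $\partial B$. By \eqref{eps0},
\begin{equation}\label{homotopy}
\Re\big(e^{uG}(\Omega+u\sigma)\big),\qquad 0\le u\le1,
\end{equation}
is a homotopy in $\Gamma(\cJ^+)$ which is fixed near $\partial B$. It starts at $\psi_b$ and ends at $\phi_b+D\Re\kappa\in\mathcal P$. This proves the first item.

For the second item let $B$ be a point and let $\Omega$ have real part in the given component. Apply Proposition \ref{absorb} with $E=\Omega-\phi$. Then $e^G(\Omega+\sigma)=\phi+D\kappa$ is closed, and $\sigma$ is as small as we like. Write this form as $\theta\wedge(\alpha+i\beta)$. The ratios $\alpha.\beta/\alpha.\alpha$ and $\beta.\beta/\alpha.\alpha$ do not depend on the scaling of $\theta$, and they differ from $0$ and $1$ by $O(|\sigma|)$. The real part lies in the given component, by \eqref{homotopy} and the first item.

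For the third item, a contact structure with $c_1(H)=0$ forces $w_2(M)=0$. Conversely suppose that $M$ is spin. The group $\mathrm{Spin}(5)$ acts transitively on $S^7$ with stabiliser $\SU(2)$, and an $S^7$-bundle over $M$ has a section. So $M$ has an $\SU(2)$-structure, and hence an almost contact structure with $c_1=0$. By \cite{CPP} or \cite{BEM} this is homotopic to a contact structure, to which the first item applies. \qed

\section{Rigidity of solutions}\label{sec-rigid}

\subsection{Symmetries}

The following argument is modelled on Hitchin's Hodge-theoretic proof that a closed Calabi--Yau threefold is a non-degenerate critical point of his volume functional \cite{Hitchin}. We apply it to a complete metric on the filling, of the type used by Donnelly and Fefferman \cite{DF}.

\begin{proposition}\label{symmetry}
Let $\Omega=\psi+i\hat\psi$ be a closed complex volume form on $M$. If $X$ is a vector field for which $\iota_X\psi$ is exact, then $\cL_X\Omega=0$. In particular, if $H^2(M;\bR)=0$ then every connected Lie group which preserves $\psi$ also preserves $\Omega$.
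\end{proposition}

\begin{proof}
Let $Z$ be the filling of Proposition \ref{filling}, with K\"ahler form $\omega_Z$. Let $r$ be a smooth function on $Z$ which is positive in the interior and equals $-\rho$ near $M$. For large $C$ the form $C\omega_Z-i\partial\bar\partial\log r$ is a complete K\"ahler metric on the interior. All norms below refer to this metric. We write $|_M$ for the pull-back of forms to $M$.

Near a point of $M$ take a smooth coframe $dr,\theta,e^1,\dots,e^4$, with $\theta$ extended as a multiple of $d^cr$. The metric is uniformly equivalent to the one in which $dr/r$, $\theta/r$ and the $e^i/\sqrt r$ are orthonormal. Its volume form is therefore comparable to $r^{-4}$ times a smooth one. Counting powers of $r$ gives two facts about forms which are smooth up to the boundary.
\begin{enumerate}
\item[(a)] A $3$-form $\phi$ with $\theta\wedge\phi|_M=0$ is in $L^2$. Indeed the coefficients of the $e^i\wedge e^j\wedge e^k$ are $O(r)$, and all other basis elements have squared norm $O(r^4)$.
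\item[(b)] If $\mu$ is a $2$-form with $\mu|_M=0$, then $d\mu$ has a primitive in $L^2$. Indeed $\mu=r\mu_1+dr\wedge\mu_2$, and $\mu-d(r\mu_2)=r(\mu_1-d\mu_2)$ has squared norm $O(r^4)$.
\end{enumerate}
We also use standard $L^2$ Hodge theory on a complete K\"ahler manifold \cite[Chapter VIII]{Demailly}. The projection $\Pi$ onto the harmonic forms commutes with complex conjugation and with the decomposition into types. A closed $L^2$ form has $\Pi\phi=0$ if and only if it is an $L^2$ limit of differentials of compactly supported forms. This is the case when $\phi$ has a primitive in $L^2$.

The form $\Omega$ is the pull-back of a section of $\Lambda^{3,0}Z$ along $M$. So there is a smooth $(2,0)$-form $\gamma$ on $Z$ with $\gamma|_M=\iota_X\Omega$. Put $\phi=d\gamma$. Then $\phi$ has components of types $(3,0)$ and $(2,1)$ only, and $\phi|_M=\cL_X\Omega$. The field $X$ preserves $\psi$, and hence $H$, so $\theta\wedge\phi|_M=0$. By (a), $\phi$ is in $L^2$.

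By hypothesis there is a $1$-form $\lambda$ on $Z$ with $(\Re\gamma-d\lambda)|_M=0$. By (b) it follows that $\Pi\phi+\overline{\Pi\phi}=2\,\Pi\Re\phi=0$. The two summands have no type in common, so $\Pi\phi=0$. Therefore $\int_Z\phi\wedge\phi'=0$ for every closed $3$-form $\phi'$ in $L^2$.

Now let $\kappa$ be any $2$-form on $M$. Choose $\xi$ so that $D\kappa=d(\kappa+\theta\wedge\xi)$, and extend $\kappa+\theta\wedge\xi$ to a smooth form $\tilde\kappa$ on $Z$. By (a) we may take $\phi'=d\tilde\kappa$. Stokes' theorem gives
\[
0=\int_M\phi\wedge(\kappa+\theta\wedge\xi)=\int_M\cL_X\Omega\wedge\kappa .
\]
Since $\kappa$ is arbitrary, $\cL_X\Omega=0$.
\end{proof}

\subsection{Star-shaped hypersurfaces}

We prove Theorem \ref{thm-unique} by an integral formula, in the manner of Herglotz's proof of the rigidity of convex surfaces \cite{Herglotz}. After translations we may suppose that both images are transverse to the radial field $w$ at the origin, scaled so that $\cL_w\Psi=\Psi$. For $j=0,1$ write
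\[
F_j^*\hat\Psi=\theta\wedge\beta_j,\qquad \tau_j=F_j^*(\iota_w\Psi),\qquad \nu=\theta\wedge\omega^2 .
\]
Then $d\tau_j=\psi$. The $\beta_j$ are unit timelike vectors in the Lorentzian complement of $\omega$ and $\alpha$. So the function $\mu=\beta_0.\beta_1$ satisfies $|\mu|\ge1$, with equality only where $\beta_1=\pm\beta_0$. Complex conjugation preserves $\Psi$ and reverses $\hat\Psi$. Composing $F_1$ with it if necessary, we may assume that $\mu\ge1$.

The form $\iota_w(\Psi+i\hat\Psi)$ has type $(2,0)$, so its pull-back by $F_j$ restricts on $H$ to a multiple of $\alpha+i\beta_j$. Thus $\tau_j|_H=k_j\alpha+h_j\beta_j$ for real functions $k_j,h_j$. We have
\[
h_j\nu=\tau_j\wedge\theta\wedge\beta_j=\tfrac12F_j^*\,\iota_w(\Psi\wedge\hat\Psi).
\]
Since $\Psi\wedge\hat\Psi$ is a volume form, transversality says that $h_j$ is nowhere zero.

The form $\tau_0-\tau_1$ is closed and the forms $\theta\wedge\beta_j$ are exact. So their products integrate to zero:
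\[
\int_M(h_0-\mu h_1)\,\nu=0,\qquad \int_M(\mu h_0-h_1)\,\nu=0 .
\]
The first identity shows that $h_0$ and $h_1$ have the same sign. Their difference is
\[
\int_M(\mu-1)(h_0+h_1)\,\nu=0 .
\]
Hence $\mu=1$ and $\beta_0=\beta_1$.

It follows that $F_1\circ F_0^{-1}$ is a CR diffeomorphism preserving $\Psi+i\hat\Psi$. By the Hartogs--Bochner theorem it extends to a holomorphic map $\Phi$ on the enclosed domain, smooth up to the boundary. The Jacobian of $\Phi$ is $1$ on the boundary, and therefore everywhere. So $\Phi$ is a local biholomorphism which embeds the boundary. Counting preimages by degree shows that it is a diffeomorphism onto the domain enclosed by $F_1(M)$. \qed

\section{Forms which are not realisable}\label{sec-non}

\subsection{Obstructions from contact topology}

Let $M$ be spin. By \cite[Corollary 1.3]{BEM}, the almost contact structure used in the proof of Theorem \ref{thm-h} is homotopic to an overtwisted contact structure $H$. By Theorem \ref{thm-h}, $H$ is induced by a closed strongly pseudoconvex form in the class $a$. By Gray's theorem every form in the same connected component induces a contact structure isotopic to $H$.

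An overtwisted contact manifold has no semi-positive symplectic filling \cite{Niederkruger,BEM}, and every symplectic $6$-manifold is semi-positive. So by Proposition \ref{filling} no form in this component is realisable.

On the boundary of a compact strongly pseudoconvex threefold, the cup product of any four rational classes of degree one vanishes. This is a theorem of Bungart \cite{Bungart}; see also \cite{PP}. So $T^5$ carries no realisable form. This proves the first item of Theorem \ref{thm-non}.

\subsection{An explicit form on the sphere}

Write points of $\bC^3$ as $z=x+iy$ with $x,y\in\bR^3$, and put $r=|x|$. We take
\[
\Psi=\Re(dz_1dz_2dz_3)=dx_1dx_2dx_3-\sum dx_a\,dy_b\,dy_c ,
\]
where $(abc)$ runs over cyclic permutations. Choose a smooth, even, convex, unbounded function $f$ which vanishes on $[0,16]$, and set
\[
M=\{|y|^2+f(r)=1\}.
\]
The defining function is convex and strictly plurisubharmonic. So $M$ is a strongly pseudoconvex $5$-sphere. It is invariant under $\SO(3)$ and contains the tube $\{r\le16\}\times S^2$. Let $\sigma$ be the area form of the factor $S^2$, so that $dy_bdy_c=y_a\sigma$ on the tube.

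Let $P=P(r)$ be a smooth function with
\begin{equation}\label{P}
|P'|<1,\qquad P=0\ \text{ outside }[4,13],\qquad P=\tfrac32\ \text{ on }[6,11].
\end{equation}
Our example is the closed, $\SO(3)$-invariant form
\begin{equation}\label{psiP}
\psi_P=\Psi|_M+dP\wedge\sigma .
\end{equation}

\begin{lemma}\label{path}
The form $\psi_P$ is joined to the round form by a path of closed, $\SO(3)$-invariant, strongly pseudoconvex forms.
\end{lemma}

\begin{proof}
On the tube put $\theta=y\cdot dx-dP$ and $l=1-y\cdot\nabla P>0$. Then
\[
\psi_P=dx_1dx_2dx_3-\theta\wedge\sigma=\theta\wedge\alpha,\qquad \alpha=l^{-1}\sum y_a\,dx_bdx_c-\sigma .
\]
Since $d\theta=\sum dy_a\wedge dx_a$, we find
\[
\theta\wedge\alpha^2=-2\,dx_1dx_2dx_3\wedge\sigma,\qquad \theta\wedge(d\theta)^2=-2l\,dx_1dx_2dx_3\wedge\sigma .
\]
So $\psi_P$ is strongly pseudoconvex, and the same holds for $\psi_{uP}$ with $0\le u\le1$. To join $\Psi|_M$ to the round form, deform $f$ linearly to $r^2$ and identify the resulting hypersurfaces with $S^5$ by radial projection.
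\end{proof}

\subsection{A quadratic differential}

The function $z\cdot z=\sum z_a^2$ identifies $\Sigma=S^5/\SO(3)$ with the closed unit disc. The interior $\Sigma^\circ$ parametrises the free orbits, on which $x$ and $y$ are linearly independent. The remaining orbits are $2$-spheres. Let $e_1,e_2,e_3$ be the standard basis of $\bR^3$, and let $X_a=e_a\times z$ be the generators of the action.

Given an invariant closed complex volume form $\Omega$ on $S^5$, define a $\bC^3$-valued $1$-form $\Xi$ and a symmetric tensor $q$ by
\[
\Xi_a=\Omega(X_b,X_c,\,\cdot\,),\qquad q=\Xi_1^2+\Xi_2^2+\Xi_3^2 .
\]
The form $\Xi$ is equivariant, so $q$ is invariant. The real part $\eta=\Re\Xi$ depends only on $\psi=\Re\Omega$. We measure the \emph{length} of a path by integrating $|\eta|$.

For $\zeta\in\bC^3$ we have $2(\Re\sqrt{\zeta\cdot\zeta})^2=|\zeta\cdot\zeta|+\Re(\zeta\cdot\zeta)\le2|\Re\zeta|^2$. Hence for every tangent vector $Y$
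\begin{equation}\label{short}
\big|\Re\sqrt{q(Y,Y)}\big|\le|\eta(Y)| .
\end{equation}

\begin{proposition}\label{onezero}
Suppose that $\psi$ is joined to the round form through invariant strongly pseudoconvex forms. Then $\Sigma^\circ$ has a complex structure for which $q$ is the pull-back of a holomorphic quadratic differential with exactly one zero.
\end{proposition}

\begin{proof}
As $\Omega$ is closed and invariant and $[X_b,X_c]=-X_a$, Cartan's formula gives
\begin{equation}\label{dXi}
d\,\Xi_a=\iota_{X_a}\Omega .
\end{equation}
It also shows that $\Omega(X_1,X_2,X_3)$ is constant. This constant vanishes, since it does so on the $2$-dimensional orbits. So $\Xi$ annihilates the directions along the orbits.

Consider a point of a free orbit. The form $\Omega$ is a volume form on the complex $3$-space $T'=(TS^5\otimes\bC)/H^{0,1}$. This space contains the real tangent space as a real hyperplane, whose maximal complex subspace is $H$. The images $X_a'\in T'$ of the $X_a$ are independent over $\bR$ and dependent over $\bC$, so they span a complex plane. Let $\xi$ be a linear form on $T'$ with this plane as its kernel. Each $\Xi_a$ is a multiple of $\xi$.

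A $3$-dimensional orbit cannot be tangent to the contact structure, so $\ker\xi\ne H$. Hence $\xi$ maps the real tangent space onto $\bC$. The line spanned by $\xi$ is invariant, so it defines a complex structure on $\Sigma^\circ$.

Let $\zeta$ be a local holomorphic coordinate and write $\Xi_a=f_a\,d\zeta$. Cramer's rule gives
\[
\sum\Xi_a(Y)X_a'=\Omega(X_1,X_2,X_3)\,Y'=0
\]
for all $Y$, so $\sum f_aX_a'=0$. By \eqref{dXi},
\[
\tfrac12\,d\Big(\sum f_a^2\Big)\wedge d\zeta=\sum f_a\,\iota_{X_a}\Omega=0 .
\]
Thus $q=(\sum f_a^2)\,d\zeta^2$ is holomorphic.

To count the zeros consider the curves
\[
c_\delta(t)=e^{it}\big(\sqrt{1-\delta^2}\,e_3+i\delta e_1\big).
\]
For $0\le t\le\pi$ the curve $c_\delta$ projects to one circuit of the circle of radius $1-2\delta^2$ in $\Sigma$. The function $q(\dot c_\delta,\dot c_\delta)$ has period $\pi$, because $c_\delta(t+\pi)$ is obtained from $c_\delta(t)$ by a fixed rotation. Along $c_0$ we have $X_3=0$, so
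\[
q(\dot c_0,\dot c_0)=\Omega(X_1,X_2,\dot c_0)^2 .
\]

We claim that $\Omega'(X_1,X_2,\dot c_0)$ is nowhere zero for \emph{any} complex volume form $\Omega'=\theta\wedge\chi$ whose contact structure $H$ is invariant. The stabiliser of a point of $c_0$ is a circle, which fixes only the line $\bR\dot c_0$ in the tangent space. So $H$ is the unique invariant complement of this line, and it contains $X_1$ and $X_2$. The orbit is therefore Legendrian. A Lagrangian plane is totally real, so $\chi(X_1,X_2)\neq0$, which proves the claim.

Now lift the given path of real forms to a path of complex volume forms, not necessarily closed, from $dz_1dz_2dz_3|_{S^5}$ or its conjugate to $\Omega$. By the claim, the winding number of $\Omega'(X_1,X_2,\dot c_0)$ over $0\le t\le2\pi$ is constant along the path. For $dz_1dz_2dz_3$ this function is $ie^{3it}$. So for all small $\delta$ the function $q(\dot c_\delta,\dot c_\delta)$ is nowhere zero and has winding number $\pm3$ over $0\le t\le\pi$.

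By the argument principle, the number of zeros of a holomorphic quadratic differential in a disc is the winding number of its value on the positive tangent of the boundary, minus $2$. Here this number is $\pm3-2$. It cannot be negative, so it is $1$.
\end{proof}

\subsection{Comparison of lengths}

Suppose that $\psi_P$ is realisable, say $\psi_P=\Re\Omega$. By Proposition \ref{symmetry}, $\Omega$ is invariant under $\SO(3)$. By Lemma \ref{path}, Proposition \ref{onezero} applies. We obtain a contradiction by finding two disjoint regions in $\Sigma$, each of which must contain a zero of $q$.

First we compute $\eta$ on the tube. For the form $dz_1dz_2dz_3$ one has $\Xi=z\,(z\cdot dz)$, and on the tube $z\cdot dz=r\,dr+i\,d(x\cdot y)$. Also $\sigma(X_b,X_c)=y_a$ and $dP(X_a)=0$. Therefore
\begin{equation}\label{eta}
\eta=x\,r\,dr+y\,d(P-x\cdot y).
\end{equation}
We parametrise the orbits with $2\le r\le15$ by the slice
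\[
x=re_3,\qquad y=(\sin\vartheta,0,\cos\vartheta),\qquad 0\le\vartheta\le\pi .
\]
The lines $\vartheta=0$ and $\vartheta=\pi$ lie in $\partial\Sigma$. On them $X_3=0$, so $\Xi_1=\Xi_2=0$, and
\begin{equation}\label{edge}
\eta(\partial_r)=(r^2-1+P')\,e_3\ \ \text{at }\vartheta=0,\qquad \eta(\partial_r)=(r^2-1-P')\,e_3\ \ \text{at }\vartheta=\pi .
\end{equation}
Both coefficients are positive.

\begin{lemma}\label{quadrilateral}
Let $R=\{r_1(\vartheta)\le r\le r_2(\vartheta)\}$, where $2\le r_1<r_2\le15$ are smooth functions on $[0,\pi]$. Let $\ell_0,\ell_\pi$ be the lengths of its sides on $\vartheta=0,\pi$, and let $m_1,m_2$ be the lengths of the other two sides. If $q$ has no zero in $R\cap\Sigma^\circ$, then
\[
|\ell_0-\ell_\pi|\le m_1+m_2 .
\]
\end{lemma}

\begin{proof}
On $R\cap\Sigma^\circ$ we can write $q=\varpi^2$ for a holomorphic $1$-form $\varpi$. The integral of $\Re\varpi$ around the boundary of $R\cap\{\delta\le\vartheta\le\pi-\delta\}$ is zero. By \eqref{short}, the sides $r=r_1$ and $r=r_2$ contribute at most $m_1+m_2$ in absolute value.

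The tensor $q$ is smooth on the closed slice. So as $\delta\to0$ the function $\varpi(\partial_r)^2$ on the side $\vartheta=\delta$ converges uniformly to $\Xi_3(\partial_r)^2|_{\vartheta=0}$. By \eqref{edge} the real part of $\Xi_3(\partial_r)$ is positive there and equals $|\eta(\partial_r)|$. Hence $\varpi(\partial_r)$ converges to $\pm\Xi_3(\partial_r)$, with a single sign along the side, and the contribution of this side tends to $\pm\ell_0$. In the same way the remaining side contributes $\pm\ell_\pi$. So $|\pm\ell_0\pm\ell_\pi|\le m_1+m_2$, and every choice of signs implies the assertion.
\end{proof}

For $c>1$ and $\epsilon=\pm1$ let $\gamma_{c,\epsilon}$ be the arc $|x-\epsilon y|=c$. It is the graph
\[
r=\epsilon\cos\vartheta+\sqrt{c^2-\sin^2\vartheta},
\]
along which $r$ runs monotonically from $c+\epsilon$ at $\vartheta=0$ to $c-\epsilon$ at $\vartheta=\pi$. On this arc $d(x\cdot y)=\epsilon\,r\,dr$. If $P$ is constant on $[c-1,c+1]$, then \eqref{eta} gives $\eta=(x-\epsilon y)\,r\,dr$. So the length of $\gamma_{c,\epsilon}$ is
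\[
c\int_{c-1}^{c+1}r\,dr=2c^2 .
\]
By \eqref{P} this applies for $c=3,7,10,14$.

Let $R_1$ be the region between $\gamma_{3,-1}$ and $\gamma_{7,+1}$. By \eqref{edge},
\[
\ell_0-\ell_\pi=\Big[\tfrac13r^3-r+P\Big]_2^8-\Big[\tfrac13r^3-r-P\Big]_4^6=116+\tfrac13,
\]
while $m_1+m_2=18+98=116$. Let $R_2$ be the region between $\gamma_{10,+1}$ and $\gamma_{14,-1}$. Here
\[
\ell_\pi-\ell_0=\Big[\tfrac13r^3-r-P\Big]_9^{15}-\Big[\tfrac13r^3-r+P\Big]_{11}^{13}=592+\tfrac13,
\]
while $m_1+m_2=200+392=592$.

By Lemma \ref{quadrilateral}, $q$ has a zero in $R_1\subset\{r\le8\}$ and a zero in $R_2\subset\{r\ge9\}$. This contradicts Proposition \ref{onezero}. So $\psi_P$ is not realisable, and the proof of Theorem \ref{thm-non} is complete. \qed

\medskip
If the height $\frac32$ in \eqref{P} is replaced by $h$, the excess in each of the two regions is $2h-\frac83$. So the same argument applies whenever $h>\frac43$, however slowly $P$ varies, provided that the tube is made long enough.

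\end{document}
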